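\documentclass[preprint,11pt]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\1{{\bf 1}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\HH{{\mathbb H}}
\def\Y{{\mathcal Y}}
\def\A{{\mathcal A}}
\def\g{{\mathfrak g}}
\def\i{{\mathrm i}}
\def\wt{\operatorname{wt}}
\def\gr{\operatorname{gr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newcommand{\md}[1]{\langle #1\rangle}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}
\begin{frontmatter}
\title{Cofiniteness of Twisted Fusion Products for Noncommuting Automorphisms}
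\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $V$ be a vertex operator algebra of CFT type and let $g_1,g_2$ be arbitrary automorphisms of $V$. We prove a Nahm inequality for fusion products of $C_1$-cofinite $g_1$- and $g_2$-twisted modules. It contains a constant $c(g_1,g_2)$ determined by the action of $g_1,g_2$ on $V/C_2(V)$. The constant equals $1$ for commuting automorphisms, and the inequality is attained in examples where the constant is arbitrarily large. If $V$ is simple and self-dual and $g_1$ has finite order, the fusion product of $C_1$-cofinite modules $W^1$ and $W^2$ exists and is $C_1$-cofinite for every $g_2$, provided that the contragredient of $W^1$ is $C_1$-cofinite. For general $V$, we show that cofiniteness can fail even when $g_1$, $g_2$ and $g_1g_2$ all have finite order.
\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

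A tensor structure on a category of modules for a vertex operator algebra $V$ requires a finiteness condition that is preserved by fusion. For untwisted modules, $C_1$-cofiniteness is such a condition. Write $d(W)=\dim W/C_1(W)$. If there is a surjective intertwining operator of type $\binom{U}{W^1\,W^2}$, then
\begin{equation}\label{nahm}
d(U)\le d(W^1)\,d(W^2).
\end{equation}
This inequality goes back to Nahm \cite{N94}. For its proof and the resulting fusion product, see Miyamoto \cite{M14} and Huang \cite{H25}.

Orbifold theory needs the same statement for twisted modules. Yang and Zhu \cite{YZ25} proved \eqref{nahm}, and constructed the fusion product, for modules twisted by commuting automorphisms $g_1,g_2$ of finite order. Huang \cite{H26} proved analogous inequalities for subspaces $C_n(W)$, $n\ge2$, allowing commuting automorphisms of any order. Intertwining operators for noncommuting automorphisms were introduced in \cite{H18,DH26}, and \cite{DH26} constructs tensor products under additional assumptions on the category. When the automorphisms generate a finite group, Du \cite{Du26} obtained identities for these operators from branched covers of the sphere.

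This paper determines what becomes of \eqref{nahm} when nothing is assumed about $g_1$ and $g_2$. They may have infinite order, act non-semisimply, and generate a noncompact nonabelian group.

We now state the results. Throughout, $V=\bigoplus_{n\ge0}V_n$ is of CFT type, that is, $V_0=\C\1$. Modules are lower bounded, and $C_1(W)$ is defined as in \cite{YZ25}. Let $R=V/C_2(V)$ be Zhu's commutative algebra. In Section~\ref{sec4} we attach to $(R,g_1,g_2)$ a graded commutative algebra $\A(g_1,g_2)$. It is the coordinate ring of the space of multivalued maps $\C\setminus\{-1,0\}\to\operatorname{Spec}R$ that have monodromies $g_1,g_2$, have no poles, and decay at infinity. Put
\[
c(g_1,g_2)=\dim\A(g_1,g_2)\in\{1,2,\dots,\infty\}.
\]
Our first main result holds for all pairs of automorphisms.

\begin{mainthm}\label{thA}
Let $W^k$ be a nonzero $C_1$-cofinite $g_k$-twisted module for $k=1,2$. If there is a surjective intertwining operator of type $\binom{U}{W^1\,W^2}$, then
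\[
d(U)\le c(g_1,g_2)\,d(W^1)\,d(W^2).
\]
If $c(g_1,g_2)<\infty$, the fusion product $W^1\boxtimes W^2$ exists and satisfies this bound. Moreover, $c(g_1,g_2)=1$ if $g_1$ and $g_2$ commute, or if they generate a relatively compact subgroup of each $GL(V_n)$.
\end{mainthm}

For algebras of CFT type, this contains the inequality and the existence theorem of \cite{YZ25}. Our second main result gives finiteness with no condition on the group generated by $g_1$ and $g_2$. It requires neither $C_2$-cofiniteness nor finite generation of $V$.

\begin{mainthm}\label{thB}
Let $V$ be simple and self-dual, and let $g_1$ have finite order. Suppose that some nonzero $g_1$-twisted module and its contragredient are both $C_1$-cofinite. Then $g_1$ acts trivially on $R$ modulo its nilradical, and $c(g_1,g_2)$ and $c(g_2,g_1)$ are finite for every automorphism $g_2$.

In particular, if $W^1$, $(W^1)'$ and $W^2$ are $C_1$-cofinite, then $W^1\boxtimes W^2$ exists and is $C_1$-cofinite.
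\end{mainthm}

One might hope simply to delete the word ``commuting'' from the theorem of \cite{YZ25}. Our third main result shows that this is impossible. It also shows that the constant in Theorem~\ref{thA} is attained, and that the finite order of $g_1$ is needed in Theorem~\ref{thB}.

\begin{mainthm}\label{thC}
In each of the following cases there are $g_k$-twisted modules $W^k$, a grading-restricted $g_1g_2$-twisted module $U$, and a surjective intertwining operator of type $\binom{U}{W^1\,W^2}$ with the stated properties.
\begin{enumerate}[(1)]
\item For each $N\in\{1,2,\dots,\infty\}$ there is an algebra $V$ with automorphisms $g_1,g_2,g_1g_2$ of orders $4,4,8$, such that $d(W^1),d(W^2)\le2$ and $d(U)\ge N$.
\item Let $V=L_\ell(\mathfrak{sl}_2)$ be the simple affine algebra of level $\ell\ne0,-2$. There are unipotent $g_1,g_2$ such that $d(W^k)=d((W^k)')=1$ and
\[
d(U)=c(g_1,g_2)=\begin{cases}\ell+1&\text{if }\ell\text{ is a positive integer},\\ \infty&\text{otherwise.}\end{cases}
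\]
\end{enumerate}
\end{mainthm}

We do not know whether the hypothesis on the contragredient can be removed from Theorem~\ref{thB}. Nor do we know whether (1) can occur with $N=\infty$ for a strongly finitely generated algebra.

Theorem~\ref{thA} is proved by Nahm's reduction argument, with the Jacobi identity replaced by the residue theorem on Deligne's extension of a flat bundle \cite{De70}. The reduction can be obstructed. We control the obstruction by a twisted form of Li's filtration \cite{L05}, and this is the source of $\A(g_1,g_2)$. Theorem~\ref{thB} uses an intertwining operator of type $\binom{V}{M\,M'}$. Such operators were used to pass information from modules to $V$ in \cite{HS26,V25}; here we combine them with a determinant argument. The examples are built from Li's $\Delta$-operators \cite{L96} and a Fuchsian system.

Section~\ref{sec2} contains the analytic lemmas, and Section~\ref{sec3} treats twisted modules and intertwining operators. The inequality is proved in Section~\ref{sec4}. Section~\ref{sec5} constructs the fusion product and proves Theorem~\ref{thB}. Section~\ref{sec6} gives the examples.

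\section{Basic Facts from Complex Analysis}\label{sec2}

Let $\HH$ be the upper half-plane. Put $p_1=-1$, $p_2=0$ and $t_k=x-p_k$. On $\HH$ we take $\log x$ and $\log t_k$ with imaginary part in $(0,\pi)$. A \emph{multivalued function} is a holomorphic function on $\HH$ that can be continued along every path in $\C\setminus\{-1,0\}$. Let $\sigma_k$ be a loop that runs once counterclockwise around a small circle about $p_k$ and otherwise stays in $\HH$. Then $\sigma_1$ followed by $\sigma_2$ is homotopic to a large counterclockwise circle.

For an invertible operator $g$ on a finite-dimensional space, let $A_g$ be the unique operator such that $g=e^{-2\pi\i A_g}$ and the eigenvalues of $A_g$ have real part in $[0,1)$. A linear map that intertwines $g$ and $g'$ also intertwines $A_g$ and $A_{g'}$.

In this section $Q$ is a finite-dimensional module for the free group on $g_1,g_2$. We put $g_3=g_1g_2$ and $A_k=A_{g_k}$.

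\begin{definition}
A {\bf section} of $Q$ is a multivalued $Q$-valued function $f$ whose continuation along $\sigma_k$ is $g_kf$, and which has meromorphic expansions
\begin{equation}\label{exp}
t_k^{A_k}f=\sum_{m\gg-\infty}q_{k,m}t_k^m\quad\text{at }p_k\ (k=1,2),\qquad
x^{A_3}f=\sum_{m\ll\infty}q_{3,m}x^m\quad\text{at }\infty.
\end{equation}
It {\bf vanishes at infinity} if $q_{3,m}=0$ for $m\ge0$. Its {\bf polar part} is
\[
\sum_{k=1,2}\sum_{m<0}q_{k,m}t_k^m\ \in\ \mathcal P(Q):=t_1^{-1}Q[t_1^{-1}]\oplus t_2^{-1}Q[t_2^{-1}].
\]
A {\bf decaying function} is a multivalued $Q^*$-valued function $\varphi$ whose continuation along $\sigma_k$ is $\varphi\circ g_k^{-1}$, such that $\varphi\circ t_k^{-A_k}$ is holomorphic at $p_k$ for $k=1,2$, and $\varphi\circ x^{-A_3}$ is holomorphic and zero at $\infty$. The space of decaying functions is denoted by $D(Q)$.
\end{definition}

If $Q'\subset Q$ is a submodule, restriction maps $D(Q)$ to $D(Q')$ with kernel $D(Q/Q')$. Define the \emph{residue map} $\mathcal P(Q)\to D(Q)^*$ by
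\begin{equation}\label{resmap}
q\,t_k^{-m-1}\longmapsto\big(\varphi\mapsto\text{the coefficient of }t_k^m\text{ in }\langle\varphi,t_k^{-A_k}q\rangle\big),\qquad m\ge0.
\end{equation}

\begin{lemma}\label{serre}
\begin{enumerate}[(1)]
\item $D(Q)$ is finite-dimensional and the residue map is surjective. Its kernel consists of the polar parts of the sections that vanish at infinity.
\item If $Q\to Q''$ is a surjective module map, each section of $Q''$ vanishing at infinity lifts to a section of $Q$ vanishing at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the flat bundle defined by $Q$ to a vector bundle $\mathcal E$ on $\mathbb P^1$, using the local frames $t_k^{-A_k}Q$ at $p_k$ and $x^{-A_3}Q$ at $\infty$. This construction is exact in $Q$. Let $\mathcal F=\mathcal E(-\infty)$, and let $\mathcal F(*)$ be the sheaf of meromorphic sections of $\mathcal F$ with poles only at $p_1,p_2$. Then $H^0(\mathcal F(*))$ is the space of sections vanishing at infinity.

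Since $\mathcal F$ is a direct sum of line bundles, $H^1(\mathcal F(*))=0$. Applied to the kernel of $Q\to Q''$, this gives (2). It also identifies the cokernel of $H^0(\mathcal F(*))\to\mathcal P(Q)$ with $H^1(\mathcal F)$. The form $dx$ has a double pole at $\infty$, so $\varphi\mapsto\varphi\,dx$ identifies $D(Q)$ with $H^0(\mathcal F^*\otimes K_{\mathbb P^1})$. Now (1) is Serre duality, whose pairing is the sum of the residues.
\end{proof}

The next lemma is a form of the familiar fact that unitary local systems give semistable parabolic bundles \cite{MS80}.

\begin{lemma}\label{max}
Suppose that each composition factor of $Q$ has an inner product that $g_1$ and $g_2$ preserve up to scalars. Then $D(Q)=0$. This applies if $g_1$ and $g_2$ commute on $Q$, or generate a relatively compact subgroup of $GL(Q)$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is irreducible. Choose real $y_k$ such that $e^{-2\pi y_k}g_k$ is unitary, for $k=1,2$. If $\varphi\in D(Q)$, then $\psi=t_1^{-\i y_1}t_2^{-\i y_2}\varphi$ has unitary monodromy. So $\|\psi\|$ is a single-valued subharmonic function on $\C\setminus\{-1,0\}$.

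Each $A_k$ is diagonalizable, with real parts of eigenvalues in $[0,1)$. Hence $\|\psi\|$ is bounded near $p_1$ and $p_2$ and tends to $0$ at infinity. It extends subharmonically to $\C$, and the maximum principle gives $\psi=0$.
\end{proof}

\section{Preliminaries}\label{sec3}

We follow \cite{FHL93} for vertex operator algebras. An automorphism $g$ preserves each $V_n$, so $A_g$ is defined on $V$. A vector of $V$ is called \emph{homogeneous} if it lies in some $V_n$ and in a generalized eigenspace of $A_g$.

\subsection{Twisted Modules}

A \emph{$g$-twisted module} means a generalized $g$-twisted $V$-module $W=\bigoplus_\lambda W_\lambda$ in the sense of \cite{H10,B16} whose weights have real parts bounded below. Here $W_\lambda$ is a generalized eigenspace of $L(0)$, and no action of $g$ on $W$ is assumed. We write $W'=\bigoplus W_\lambda^*$, $\overline W=\prod W_\lambda$ and $W_{\le t}=\bigoplus_{\re\lambda\le t}W_\lambda$.

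Put $A=A_g$. The following series contains only integral powers of $x$, and defines the modes $v\md m$:
\[
Y_W(x^{-A}v,x)=\sum_{m\in\Z}v\md m\,x^m.
\]
If $v\in V_n$ is homogeneous with generalized $A$-eigenvalue $\alpha$, then $v\md mW_\lambda\subset W_{\lambda+n+m+\alpha}$. So the real part of the weight changes by at least $n$ if $m\ge0$, and by less than $n$ if $m<0$.

Write $\partial^{(j)}=\partial_x^j/j!$. We use the $L(-1)$-derivative property and two components of the twisted Jacobi identity \cite{B16,H26}:
\begin{gather}
(L(-1)v)\md m=((A+m+1)v)\md{m+1},\label{der}\\
[u\md m,Y_W(v,x)]=\sum_{j\ge0}Y_W\big((\partial^{(j)}x^{-A-m-1}u)_j\,v,x\big),\label{comm}\\
\sum_{m\ge0}x^mu\md mY_W(v,x)+\sum_{m<0}x^mY_W(v,x)u\md m=\sum_{j\ge0}Y_W\big((\partial^{(j)}x^{-A}u)_{j-1}\,v,x\big).\label{prod}
\end{gather}

\begin{definition}
The {\bf creation modes} are the operators $v\md m$ with $v\in V_n$, $n>0$ and $m\ge0$. The sum of their images is the graded subspace $C_1(W)$. We call $W$ {\bf $C_1$-cofinite} if $d(W)=\dim W/C_1(W)$ is finite.
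\end{definition}

By \eqref{der}, the modes $v\md0$ already give all of $C_1(W)$. If $g$ has order $T$ and $Av=\frac rTv$, then $v\md0=v_{-1-r/T}$. So this is the definition of \cite{YZ25}. Other conventions are in use; see the discussion in \cite[Section 1]{H26}.

\begin{lemma}\label{span}
Let $E$ be a graded complement of $C_1(W)$. Then $W$ is spanned by products of creation modes applied to $E$. If $d(W)<\infty$, then $\dim W_{\le t}$ has a finite bound depending only on $V$, $t$ and the graded dimension of $W/C_1(W)$.
\end{lemma}

\begin{proof}
A creation mode raises the real part of the weight by at least $1$. Since $W$ is lower bounded, the first claim follows by induction. The mode $v\md m$, $v\in V_n$, raises it by at least $n+m$. So only a bounded number of products can contribute to $W_{\le t}$.
\end{proof}

Let $W$ be $C_1$-cofinite. For real $p$, let $G_pW$ be spanned by the vectors
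\begin{equation}\label{mono}
v^1\md{m_1}\cdots v^r\md{m_r}w,\qquad m_j\ge0,\ \ \wt v^j>0,\ \ w\in W_\lambda,\ \ \sum_j\wt v^j+\re\lambda\le p.
\end{equation}
By Lemma~\ref{span}, this exhaustive filtration has only finitely many jumps below any bound. Put $G_{<p}W=\bigcup_{q<p}G_qW$ and $\gr W=\bigoplus_pG_pW/G_{<p}W$.

\begin{lemma}\label{gr}
\begin{enumerate}[(1)]
\item For $v\in V_n$, the mode $v\md m$ maps $G_pW$ into $G_{p+n}W$, and into $G_{<p+n}W$ if $m<0$.
\item The induced operators $\overline{v\md m}$ of degree $n$ on $\gr W$ commute with each other. They generate $\gr W$ from $d(W)$ elements.
\item The series $\bar v(x)$ of degree $n$ induced by $Y_W(v,x)$ depends only on the class of $v$ in $R=V/C_2(V)$, and $\overline{u_{-1}v}(x)=\bar u(x)\bar v(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{comm}, a commutator of modes of $u\in V_l$ and $v\in V_n$ is a finite sum of modes of vectors of weight less than $l+n$.

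(1) For $m\ge0$ this is the definition. For $m<0$, use induction on $r$ in \eqref{mono}, for all $v$ and $m$ at once. If $r=0$, the components of $v\md mw$ have real weight less than $n+\re\lambda$. If $r>0$, move $v\md m$ past $v^1\md{m_1}$. The induction hypothesis then applies to both resulting terms.

(2) Commutativity follows from (1) and the remark on commutators. By Lemma~\ref{span}, a vector $w\in W_\lambda$ is a sum of vectors \eqref{mono} of degree at most $\re\lambda$ that end in $E$. So a homogeneous basis of $E$ generates $\gr W$.

(3) In \eqref{prod}, the terms with $m<0$ and those with $j>0$ have lower degree. This gives the product formula. By \eqref{der}, the modes of $L(-1)u$ have degree at most $\wt u$, so $\overline{L(-1)u}(x)=0$. Finally, $C_2(V)$ is spanned by the vectors $(L(-1)u)_{-1}v$.
\end{proof}

\subsection{Twisted Intertwining Operators and Fusion Products}

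Let $g_1,g_2$ be automorphisms of $V$ and put $g_3=g_1g_2$. Let $W^1,W^2,U$ be $g_1$-, $g_2$-, $g_3$-twisted modules, respectively.

\begin{definition}\label{io}
An {\bf intertwining operator} of type $\binom{U}{W^1\,W^2}$ is a linear map $\Y(\cdot,x):W^1\otimes W^2\to U[\log x]\{x\}$ with the following properties.
\begin{enumerate}[(1)]
\item $\Y(L(-1)w^1,x)=\frac d{dx}\Y(w^1,x)$, and the coefficient of $x^s(\log x)^j$ in $\Y(w^1,x)w^2$ has weight $\wt w^1+\wt w^2+s$.
\item Put $I(w^1\otimes w^2)=\Y(w^1,-1)w^2\in\overline U$, where $\log(-1)=\pi\i$. For $\theta\in U'$ and $v\in V$, the series
\begin{align*}
F_1&=\langle\theta,I(Y_{W^1}(v,x+1)w^1\otimes w^2)\rangle, &&0<|x+1|<1,\\
F_2&=\langle\theta,I(w^1\otimes Y_{W^2}(v,x)w^2)\rangle, &&0<|x|<1,\\
F_3&=\langle\theta,Y_U(v,x)I(w^1\otimes w^2)\rangle, &&|x|>1,
\end{align*}
converge absolutely in the indicated regions. On $\HH$ their sums are restrictions of one multivalued function $F(v,x)$.
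\end{enumerate}
Let $\im\Y$ be the span of the coefficients of $\Y$. We call $\Y$ {\bf surjective} if $\im\Y=U$.

A {\bf fusion product} of $W^1$ and $W^2$ is a $g_3$-twisted module $W^1\boxtimes W^2$ with an intertwining operator $\Y^\boxtimes$, such that every $\Y$ as above equals $\phi\circ\Y^\boxtimes$ for a unique module map $\phi:W^1\boxtimes W^2\to U$.
\end{definition}

\begin{remark}
Condition (2) is the duality property of \cite{DH26} at the point $-1$. That paper also imposes conditions on products of several vertex operators, which we do not need.

For commuting automorphisms of finite order, the Jacobi identity of \cite{YZ25} gives (2) after a change of branch. This change twists $W^2$ by a power of $g_1$ and does not affect $d(W^2)$. The generalized modules of \cite{YZ25} are direct sums of lower bounded ones, so our bounds apply to them by projection onto finite partial sums.
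\end{remark}

For a section $f$ of $V_n$ with expansions \eqref{exp}, put $\rho_k(f)=\sum_mq_{k,m}\md{-m-1}$. For $k=1,2,3$ this acts on $W^1$, $W^2$ and $\overline U$, respectively. Put $\rho(f)=\rho_1(f)\otimes1+1\otimes\rho_2(f)$.

\begin{lemma}\label{res}
For every section $f$ of $V_n$ we have $\rho_3(f)\circ I=I\circ\rho(f)$.
\end{lemma}

\begin{proof}
The expansions $F_1$ and $F_2$ show that the continuation of $F(v,x)$ along $\sigma_k$ is $F(g_k^{-1}v,x)$. Hence $F(f(x),x)$ is single-valued on $\C\setminus\{-1,0\}$. By $F_3$, its integral over a large circle is $2\pi\i\langle\theta,\rho_3(f)I(w^1\otimes w^2)\rangle$. By $F_1$ and $F_2$, the sum of its residues is $\langle\theta,I(\rho(f)(w^1\otimes w^2))\rangle$.
\end{proof}

\begin{lemma}\label{image}
A functional $\theta\in U'$ vanishes on $\im\Y$ if and only if $\theta\circ I=0$. Moreover, $\im\Y$ is a submodule of $U$.
\end{lemma}

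\begin{proof}
The function $\langle\theta,\Y(w^1,x)w^2\rangle$ is a finite linear combination of the linearly independent functions $x^s(\log x)^j$. Its derivatives at $-1$ are the numbers $\langle\theta,I(L(-1)^mw^1\otimes w^2)\rangle$. This proves the first claim.

If $\theta$ vanishes on $\im\Y$, then $F_2=0$ and hence $F_3=0$. So $\theta\circ v\md m\in U'$ annihilates $I$, and therefore $\im\Y$, for all $v$ and $m$. Since $\im\Y$ is graded, it is stable under all modes.
\end{proof}

\section{\texorpdfstring{$C_1$}{C1}-cofiniteness of Fusion Products}\label{sec4}

The automorphisms $g_1,g_2$ act on the graded commutative algebra $R=\bigoplus_{n\ge0}R_n$, whose product is induced by $u_{-1}v$. For $x\in\HH$ and $r\in R_n$, $n>0$, define $\varepsilon_x(r)\in D(R_n)^*$ by $\varepsilon_x(r)(\varphi)=\langle\varphi(x),r\rangle$.

\begin{definition}
Let $S$ be the symmetric algebra of $\bigoplus_{n>0}D(R_n)^*$, with $D(R_n)^*$ in degree $n$. Define $\A(g_1,g_2)$ to be the quotient of $S$ by the relations
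\begin{equation}\label{rel}
\varepsilon_x(rr')=\varepsilon_x(r)\,\varepsilon_x(r')\qquad(x\in\HH,\ r\in R_l,\ r'\in R_n,\ l,n>0).
\end{equation}
Put $c(g_1,g_2)=\dim\A(g_1,g_2)$.
\end{definition}

\begin{theorem}\label{ineq}
Let $W^1,W^2$ be nonzero and $C_1$-cofinite, and let $\Y$ be a surjective intertwining operator of type $\binom{U}{W^1\,W^2}$. Then $d(U)\le c(g_1,g_2)\,d(W^1)\,d(W^2)$.
\end{theorem}

\begin{proof}
Put $W=W^1\otimes W^2$. Let $\mathcal N\subset W$ be the sum of the images of the operators $\rho(f)$, where $f$ runs over the sections of $V_n$, $n>0$, that vanish at infinity. For such $f$, the operator $\rho_3(f)$ is a sum of creation modes. If $\theta\in U'$ vanishes on $C_1(U)$, then $\theta\circ I$ vanishes on $\mathcal N$ by Lemma~\ref{res}. The map $\theta\mapsto\theta\circ I$ is injective by Lemma~\ref{image}. Thus
\[
d(U)\le\dim W/\mathcal N.
\]

Give $W$ the tensor product filtration, so that $\gr W=\gr W^1\otimes\gr W^2$. By Lemma~\ref{gr}, we can let $r\,t_k^{-m-1}\in\mathcal P(R_n)$ act on $\gr W$ as $\overline{r\md m}$ on the $k$-th factor. These operators commute, and they generate $\gr W$ from $d(W^1)d(W^2)$ elements. Let $\mathcal M$ be the quotient of $\gr W$ by the images of the polar parts of all sections of $R_n$, $n>0$, that vanish at infinity.

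By Lemma~\ref{serre}(2), each of these sections lifts to a section $f$ of $V_n$ vanishing at infinity. By Lemma~\ref{gr}(1), the operator induced by $\rho(f)$ on $\gr W$ is the action of its polar part. So $\gr W/\gr\mathcal N$ is a quotient of $\mathcal M$, and
\[
\dim W/\mathcal N\le\dim\mathcal M.
\]

By Lemma~\ref{serre}(1), the action of $\mathcal P(R_n)$ on $\mathcal M$ factors through $D(R_n)^*$. Hence $\mathcal M$ is an $S$-module with $d(W^1)d(W^2)$ generators. It remains to show that the relations \eqref{rel} hold on $\mathcal M$.

By \eqref{resmap}, the series $\bar r(x)$ on the second factor acts on $\mathcal M$ as the expansion at $0$ of the function $x\mapsto\varepsilon_x(r)$. Consider the holomorphic function
\[
\delta(x)=\varepsilon_x(rr')-\varepsilon_x(r)\varepsilon_x(r'),
\]
which takes values in a finite-dimensional subspace of $S$. By Lemma~\ref{gr}(3), every coefficient of its expansion at $0$ annihilates $\mathcal M$. So $\delta(x)$ annihilates $\mathcal M$ for $x\in\HH$ near $0$, and then for all $x\in\HH$ by the identity theorem. Therefore $\mathcal M$ is an $\A(g_1,g_2)$-module, and the inequality follows.
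\end{proof}

We next give criteria for the constant. Let $R_+=\bigoplus_{n>0}R_n$, and let $P=R_+/R_+^2=\bigoplus_nP_n$ be the space of generators of $R$. Let $\mathfrak n$ be the nilradical of $R$. It is graded and stable under all automorphisms.

\begin{proposition}\label{crit}
Write $\A=\A(g_1,g_2)$.
\begin{enumerate}[(1)]
\item $\A_+/\A_+^2\cong\bigoplus_nD(P_n)^*$. Hence $c(g_1,g_2)=1$ if and only if $D(P_n)=0$ for all $n$. This holds if $g_1,g_2$ commute or generate a relatively compact subgroup of each $GL(V_n)$.
\item Suppose that one of $g_1,g_2$ acts trivially on $R/\mathfrak n$ and on $P_n$ for all large $n$. Then $c(g_1,g_2)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The linear parts of the relations are the elements $\varepsilon_x(rr')$. Their annihilator in $D(R_n)$ consists of the functions that vanish on $R_+^2$, so it is $D(P_n)$. This gives the isomorphism. A connected graded algebra is generated by any graded lift of $\A_+/\A_+^2$. Together with Lemma~\ref{max}, this proves the other claims.

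(2) For large $n$, the operators $g_1$ and $g_2$ commute on $P_n$, so $D(P_n)=0$. By (1), $\A$ is finitely generated.

A homomorphism $\A\to\C$ is a family $\varphi_n\in D(R_n)$ such that, for every $x\in\HH$, the values $\varphi_n(x)$ form a homomorphism $R\to\C$. This homomorphism vanishes on $\mathfrak n$, so $\varphi_n\in D(R_n/\mathfrak n_n)$. That space is zero by Lemma~\ref{max}, since $g_1$ and $g_2$ commute on $R/\mathfrak n$. Thus $\A$ has exactly one homomorphism to $\C$. By the Nullstellensatz, it is finite-dimensional.
\end{proof}

For example, (2) applies to every pair of automorphisms of a $C_2$-cofinite algebra.

\section{Construction of the Fusion Product}\label{sec5}

\subsection{General case}

We follow the method of \cite{M14,YZ25}, working in finitely many weights at a time.

\begin{theorem}\label{exist}
If $c(g_1,g_2)<\infty$ and $W^1,W^2$ are $C_1$-cofinite, then $W^1\boxtimes W^2$ exists and $\Y^\boxtimes$ is surjective.
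\end{theorem}

\begin{proof}
Consider the pairs $(U,\Y)$ with $\Y$ surjective of type $\binom{U}{W^1\,W^2}$. Write $U\succeq\tilde U$ if a module map $U\to\tilde U$ carries $\Y$ to $\tilde\Y$. Such a map is unique and surjective. By Lemma~\ref{image}, any two pairs are dominated by the image of their direct sum.

By Theorem~\ref{ineq}, we can choose a pair $U^{(0)}$ for which $d(U^{(0)})$ is maximal. If $U\succeq U^{(0)}$, then $U/C_1(U)\to U^{(0)}/C_1(U^{(0)})$ is a graded isomorphism. By Lemma~\ref{span}, the weights of all such $U$ have a common lower bound, and $\dim U_{\le t}$ is bounded for each $t$.

Choose successively $U^{(t)}\succeq U^{(t-1)}$, for $t=1,2,\dots$, with $\dim U^{(t)}_{\le t}$ maximal. Then $U_{\le t}\to U^{(t)}_{\le t}$ is an isomorphism whenever $U\succeq U^{(t)}$. Put
\[
X=\bigoplus_\lambda\varprojlim_tU^{(t)}_\lambda.
\]
The modes act on $X$, and the projection $X\to U^{(t)}$ is bijective in real weights at most $t$. The weights of $X$ are bounded below. So each component of a module axiom is a finite identity, which can be checked in $U^{(t)}$ for large $t$. Hence $X$ is a $g_3$-twisted module.

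The coefficients of the operators $\Y^{(t)}$ are compatible, and define a series $\Y^\boxtimes$ whose coefficients span $X$. Each $\theta\in X'$ factors through some $U^{(t)}$. Therefore $\Y^\boxtimes$ satisfies Definition~\ref{io}.

Now let $(U,\Y)$ be any intertwining operator. After replacing $U$ by $\im\Y$, we may assume that $\Y$ is surjective. For each $t$, choose a pair $\tilde U$ dominating both $U$ and $U^{(t)}$. The composite $X_{\le t}\cong\tilde U_{\le t}\to U_{\le t}$ sends the coefficients of $\Y^\boxtimes$ to those of $\Y$, and this property determines it. So these maps combine to a map $\phi:X\to U$ with $\phi\circ\Y^\boxtimes=\Y$. It commutes with all modes, as one sees by taking $t$ large. It is unique because $\Y^\boxtimes$ is surjective.
\end{proof}

Theorem~\ref{thA} follows from Theorem~\ref{ineq}, Proposition~\ref{crit}(1) and Theorem~\ref{exist}.

\subsection{The self-dual case}

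The existence of cofinite twisted modules turns out to restrict the action of the automorphism on $R$. We write $R^g$ for the subalgebra of fixed points.

\begin{theorem}\label{nil}
Let $V$ be simple and self-dual, and let $g$ have finite order. Let $M$ be a nonzero $g$-twisted module such that $M$ and $M'$ are $C_1$-cofinite, and put $e=d(M)d(M')$. Then:
\begin{enumerate}[(1)]
\item $\dim R/R^g_+R\le e$;
\item $r^e=0$ for every $g$-eigenvector $r\in R_n$ with eigenvalue different from $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The vertex operator $Y_M$ is an intertwining operator of type $\binom{M}{V\,M}$. The skew-symmetry and contragredient isomorphisms of \cite{H18,DH26} turn it into a nonzero intertwining operator of type $\binom{V'}{M\,M'}$. Since $V'\cong V$ is simple, we obtain a surjective operator of type $\binom{V}{M\,M'}$. Here $g_1=g$, $g_2=g^{-1}$ and $g_3=1$. Let
\[
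\psi:M\otimes M'\longrightarrow\widehat R=\prod_nR_n
\]
be the composite of $I$ with the projection.

Let $v\in V_n$, $n>0$, satisfy $A_1v=\alpha v$, and let $r$ be its class in $R$. Then $A_2v=\beta v$, where $\beta=0$ if $\alpha=0$, and $\beta=1-\alpha$ otherwise. For $a,b\in\N$, consider the section
\[
f_{a,b}=t_1^{-\alpha-a}\,t_2^{-\beta-b}\,v.
\]
At infinity it equals $x^{-h}(1+O(x^{-1}))v$, where $h=\alpha+\beta+a+b$ is an integer. Modes $v\md m$ with $m\ge1$ map $V$ into $C_2(V)$, while $v\md0$ induces multiplication by $r$. So Lemma~\ref{res} gives, for $y\in M\otimes M'$,
\begin{equation}\label{psi}
\psi(\rho(f_{a,b})y)=\begin{cases}r\,\psi(y)&\text{if }h=1,\\0&\text{if }h\ge2.\end{cases}
\end{equation}

Choose graded complements $E$ and $\tilde E$ of $C_1(M)$ and $C_1(M')$. Let $y_1,\dots,y_e$ be a homogeneous basis of $E\otimes\tilde E$, with real weights $\mu_1,\dots,\mu_e$, and put $\psi_j=\psi(y_j)$. We claim that for homogeneous $y$ of real weight $\mu$,
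\begin{equation}\label{claim}
\psi(y)=\sum_{j=1}^er_j\psi_j\qquad\text{with }r_j\in\bigoplus_{l\le\mu-\mu_j}R^g_l.
\end{equation}

We use induction on $\mu$, which is possible by Lemma~\ref{span}. By linearity and symmetry, it suffices to treat $y=v\md mw\otimes w'$ with $m\ge0$ and $v$ as above. The operator $\rho_1(f_{m+1,0})$ is a nonzero multiple of $v\md m$ plus modes $v\md l$ with $l<m$. The operator $\rho_2(f_{m+1,0})$ involves only modes $v\md l$ with $l<0$. So $\rho(f_{m+1,0})(w\otimes w')$ is a nonzero multiple of $y$ plus vectors of smaller real weight.

By \eqref{psi}, its image under $\psi$ is zero unless $\alpha=0$ and $m=0$. In that case the image is $r\psi(w\otimes w')$, where $r\in R_n^g$ and $w\otimes w'$ has real weight $\mu-n$. In both cases the induction hypothesis gives \eqref{claim}.

(1) Let $\theta$ belong to the graded dual of $R/R_+^gR$, and suppose that it vanishes on $\psi_1,\dots,\psi_e$. Then $\theta\circ\psi=0$ by \eqref{claim}, so $\theta=0$ by Lemma~\ref{image}. This proves (1). Taking for $\theta$ the projection onto $R_0=\C$, we also see that some $\psi_j$ has nonzero constant term. That $\psi_j$ is a unit of $\widehat R$.

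(2) Suppose that $\alpha\neq0$. Then $h=1$ for $f_{0,0}$, and $\rho(f_{0,0})$ involves only modes $v\md l$ with $l<0$. So the components of $\rho(f_{0,0})y_i$ have real weight less than $n+\mu_i$. By \eqref{psi} and \eqref{claim},
\[
r\psi_i=\sum_jr_{ij}\psi_j\qquad\text{with }r_{ij}\in\bigoplus_{l<n+\mu_i-\mu_j}R_l.
\]
The element $\det(r\delta_{ij}-r_{ij})\in R$ annihilates every $\psi_j$. One of these is a unit, so the determinant is zero. In its expansion, each term containing a factor $r_{ij}$ has weights less than $ne$. Its component of weight $ne$ is therefore $r^e$, and $r^e=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Apply Theorem~\ref{nil} with $g=g_1$. By (2), $g$ acts trivially on $R/\mathfrak n$. The space $P/P^g$ is a quotient of $R_+/R_+^gR$, so it is finite-dimensional by (1). Hence $g$ acts trivially on $P_n$ for large $n$. Now apply Proposition~\ref{crit}(2) and Theorem~\ref{thA}.
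\end{proof}

\begin{remark}
The automorphisms that act trivially on $R/\mathfrak n$ and on $P_n$ for large $n$ form a normal subgroup of $\operatorname{Aut}V$. So all iterated fusion products of $C_1$-cofinite modules twisted by automorphisms as in Theorem~\ref{nil} exist and are $C_1$-cofinite. No condition on the contragredients of the intermediate products is needed.
\end{remark}

\section{Examples}\label{sec6}

\subsection{Intertwining operators from Fuchsian systems}

Let $G$ be $SL_2(\C)$ or $GL_2(\C)$, with Lie algebra $\g$. Suppose that $\g\subset V_1$ is a Lie subalgebra, that $L(1)\g=0$, and that the zero modes integrate to an action of $G$ on $V$.

Let $at^m$ act as the mode $a_m$. Then $G(\C[[t]])$ acts on each $\bigoplus_{l\le n}V_l$. Likewise, the group of $G$-valued series $1+O(t^{-1})$ acts on $\overline V$, and by transposition on $V'$. For a $G$-valued function $\gamma$, let $\widehat\gamma(x)$ be the operator on $V$ given by the Taylor series of $t\mapsto\gamma(x+t)$. Exponentiating the formula $[a_m,Y(v,x)]=\sum_j\binom mjx^{m-j}Y(a_jv,x)$, we obtain
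\begin{equation}\label{gauge}
\eta\,Y(v,x)=Y(\widehat\eta(x)v,x)\,\eta
\end{equation}
for $\eta$ in either group.

For $u\in\g$ and $\gamma(x)=x^u$, the operator $\widehat\gamma(x)$ is Li's operator
\[
\Delta(u,x)=x^{u_0}\exp\Big(\sum_{m\ge1}\frac{(-1)^{m-1}}{m}u_mx^{-m}\Big).
\]
By \cite{L96,H10}, the fields $Y(\Delta(u,x)v,x)$ give $V$ an $e^{-2\pi\i u}$-twisted module structure, possibly without a lower bound. We denote it by $V^u$. Its weight operator is $L(0)+u_0$ plus a constant. Conjugate elements $u$ give modules with the same value of $d$.

\begin{lemma}\label{fuchs}
Let $u^1,u^2\in\g$ and $u^3=u^1+u^2$. Suppose that no $u^k$ has two eigenvalues on $\C^2$ differing by a nonzero integer. Suppose also that each $V^{u^k}$ is lower bounded with finite-dimensional weight spaces. Then there are conjugates $\tilde u^1,\tilde u^2$ of $u^1,u^2$ such that $g_k=e^{-2\pi\i\tilde u^k}$ satisfy $g_1g_2=e^{-2\pi\i u^3}$, and there is a surjective intertwining operator of type $\binom{V^{u^3}}{V^{\tilde u^1}\,V^{\tilde u^2}}$.
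\end{lemma}

\begin{proof}
Consider the system
\[
\gamma'=\Big(\frac{u^1}{x+1}+\frac{u^2}{x}\Big)\gamma.
\]
By the Frobenius theory of nonresonant regular singular points \cite{W65}, it has a multivalued $G$-valued solution with
\[
\gamma=\eta_3(x)\,x^{u^3}\quad(|x|>1),\qquad\gamma=\eta_k(t_k)\,t_k^{\tilde u^k}\quad(|t_k|<1,\ k=1,2).
\]
Here $\eta_3=1+O(x^{-1})$ is holomorphic for $|x|>1$, the functions $\eta_1,\eta_2$ are holomorphic and $G$-valued on the unit disc, and $\tilde u^k$ is conjugate to $u^k$. The continuation of $\gamma$ along $\sigma_k$ is $\gamma g_k^{-1}$. Continuing along a large circle gives $g_1g_2=e^{-2\pi\i u^3}$.

Since the weight spaces of $V^{u^3}$ are finite-dimensional, its graded dual is $V'$ and its completion is $\overline V$. Define
\[
I(w^1\otimes w^2)=\eta_3^{-1}\,Y(\eta_1w^1,-1)\,\eta_2w^2\in\overline V.
\]
For $\theta\in V'$, let $F_0(v,x)$ be the rational function whose expansion for $|x|>1$ is
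\[
\langle\theta\circ\eta_3^{-1},\,Y(v,x)Y(\eta_1w^1,-1)\eta_2w^2\rangle,
\]
and put $F(v,x)=F_0(\widehat\gamma(x)v,x)$. Near $0$ we have $\widehat\gamma=\widehat\eta_2\,\Delta(\tilde u^2,x)$. By commutativity in $V$ and \eqref{gauge}, the expansion of $F$ there is
\[
\langle\theta\circ\eta_3^{-1},\,Y(\eta_1w^1,-1)\,\eta_2\,Y(\Delta(\tilde u^2,x)v,x)w^2\rangle=F_2.
\]
In the same way, associativity and \eqref{gauge} give $F_1$ near $-1$, and \eqref{gauge} gives $F_3$ near $\infty$. After multiplying out the local monodromy, these are Laurent expansions of functions holomorphic in the three regions of Definition~\ref{io}(2). So they converge absolutely there, and Lemma~\ref{res} holds for $I$.

Write $\xi^{L(0)}=e^{(\log x-\pi\i)L(0)}$, using the weight operators of the twisted modules, and define
\[
\Y(w^1,x)w^2=\xi^{L(0)}I\big(\xi^{-L(0)}w^1\otimes\xi^{-L(0)}w^2\big).
\]
Its coefficients have the required weights, and its value at $-1$ is $I$. Lemma~\ref{res} for the section $x\omega$ reads
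\[
L(0)I=I\circ\big((L(0)-L(-1))\otimes1+1\otimes L(0)\big).
\]
Together with $[L(0),L(-1)]=L(-1)$, this gives the $L(-1)$-derivative property. Finally, $I(\1\otimes w)=\eta_3^{-1}\eta_2w$. So $\theta\circ I=0$ forces $\theta=0$, and $\Y$ is surjective.
\end{proof}

The correlation functions with several vertex operators are obtained from those of $V$ in the same way, by inserting $\widehat\gamma$ at each point. So the examples do not depend on our having omitted the multi-point conditions of \cite{DH26}.

\subsection{Automorphisms of finite order}

\begin{proof}[Proof of Theorem~\ref{thC}(1)]
Let $L=\Z\alpha$ with $(\alpha,\alpha)=2$. Let $M(1)$ be the Heisenberg algebra on an orthonormal basis $b,b'$. Put
\[
B=V_L\otimes M(1),\qquad M_j=V_{L+\alpha/2}\otimes M(1,\lambda_j),\qquad\lambda_j=b+\sqrt{2j-3/2}\;b'.
\]
The $B$-module $M_j$ has integral weights and lowest weight $j$. Let
\[
V=B\oplus\bigoplus_{1\le j<N+1}M_j
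\]
be the square-zero extension \cite{L94}, in which all products between the modules $M_j$ vanish. It is a vertex operator algebra of CFT type. Embed $\mathfrak{gl}_2$ in $B_1$ by using $(V_L)_1=\mathfrak{sl}_2$ and sending the identity matrix to $b$. Then $GL_2(\C)$ acts on $V$, and the top level of each $M_j$ is the standard representation.

Take
\[
u^1=\begin{pmatrix}1/4&1\\0&0\end{pmatrix},\qquad u^2=\begin{pmatrix}0&0\\9/64&1/4\end{pmatrix}.
\]
Both have eigenvalues $1/4$ and $0$. Their sum has eigenvalues $5/8$ and $-1/8$. So the three automorphisms have orders $4,4,8$.

It suffices to study $V^u$ for $u=\operatorname{diag}(\mu,\nu)$ with $\delta=\mu-\nu\in(0,1)$. The space $V$ is obtained by applying negative Heisenberg modes to the vectors $e^{m\alpha}\in B$ and $e^{(m+1/2)\alpha+\lambda_j}\in M_j$, where $m\in\Z$. The eigenvalues of $L(0)+u_0$ on these vectors are
\[
m^2+\delta m\qquad\text{and}\qquad j+m^2+m+\mu+\delta m.
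\]
So $V^u$ is lower bounded with finite-dimensional weight spaces, and Lemma~\ref{fuchs} applies. The least eigenvalue is $0$ on $B$ and $j+\nu$ on $M_j$.

First let $(\mu,\nu)=(1/4,0)$. Negative Heisenberg modes are creation modes of $V^u$. For $p\in\frac12\Z$, the twisted field of $e^{\pm\alpha}$, applied to a vector $e^{p\alpha}$ or $e^{p\alpha+\lambda_j}$, has leading exponent $\pm(2p+1/4)$. Its leading coefficient is a nonzero multiple of the corresponding vector with $p\pm1$ in place of $p$. Hence all of these vectors with $p\ge1$ or $p\le-3/2$ lie in $C_1(V^u)$.

The two top vectors $v$ of $M_j$, for which $p=\pm1/2$, also lie in $C_1(V^u)$. Indeed, the twisted field of $v$ applied to $\1$ has leading term $x^{1/4}v$ or $x^0v$. Only $\1$ and $e^{-\alpha}$ remain. Thus $d(W^1),d(W^2)\le2$.

Now let $(\mu,\nu)=(5/8,-1/8)$, so that $V^u$ is $U$ up to conjugation. The space $C_1(V^u)$ is the direct sum of its intersections with $B$ and the $M_j$. Its intersection with $M_j$ is spanned by two kinds of vectors:
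\begin{itemize}
\item creation modes of $B$ applied to $M_j$, on which $L(0)+u_0\ge j+\nu+1$;
\item creation modes of $M_j$ applied to $B$, on which $L(0)+u_0\ge j$.
\end{itemize}
So it does not contain the top vector of $M_j$ with eigenvalue $j+\nu=j-1/8$. This holds for every $j$, and hence $d(U)\ge N$.
\end{proof}

\subsection{Unipotent automorphisms}

\begin{proof}[Proof of Theorem~\ref{thC}(2)]
The algebra $V=L_\ell(\mathfrak{sl}_2)$ is simple and self-dual. Take
\[
u^1=\begin{pmatrix}0&1/4\\0&0\end{pmatrix},\qquad u^2=\begin{pmatrix}0&0\\1/4&0\end{pmatrix}.
\]
Then $u^3=h/4$ for some $\mathfrak{sl}_2$-triple $(e,h,f)$. Put $q=h_0/2$, so that $|q|\le L(0)$ on $V$. The weight operator of $U=V^{u^3}$ is $L(0)+q/2$ up to a constant. Since $u^1$ and $u^2$ are nilpotent, all hypotheses of Lemma~\ref{fuchs} hold.

For nilpotent $u$ and $a\in\g$, the modes of $V^u$ satisfy $a\md m=a_{-1-m}$ for all $m\neq-1$. So the creation modes of $\g$ on $W^k=V^{\tilde u^k}$ are the usual negative modes, and $d(W^k)=1$. The same is true of the creation modes of $\g$ on $(W^k)'$, which is $V'\cong V$ as a vector space. Hence $d((W^k)')=1$.

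A creation mode of $v\in V_n$ on $U$ raises $L(0)+q/2$ by at least $n$, and changes $q$ by at least $-n$. So it strictly raises $L(0)+q$, which is nonnegative on $V$. The vectors $f_{-1}^j\1$ have $L(0)+q=0$. Those that are nonzero are therefore linearly independent modulo $C_1(U)$. We have
\[
e_1^jf_{-1}^j\1=j!\,\ell(\ell-1)\cdots(\ell-j+1)\1.
\]
If $\ell$ is not a positive integer, it follows that $d(U)=\infty$, and then $c(g_1,g_2)=\infty$ by Theorem~\ref{ineq}. If $\ell$ is a positive integer, it follows that $d(U)\ge\ell+1$.

It remains to prove that $c(g_1,g_2)\le\ell+1$ in the second case. Since $P=R_1=\g$, the algebra $\A(g_1,g_2)$ is generated by $D(\g)^*$. Write $\varphi\in D(\g)$ as $\varphi(x)=\chi(x)\circ\operatorname{Ad}\gamma(x)$, with $\gamma$ as in Lemma~\ref{fuchs}. Then $\chi$ is single-valued. It is entire, because $A_k=\operatorname{ad}\tilde u^k$ for $k=1,2$.

On $e,h,f$ the operator $\operatorname{ad}u^3$ has eigenvalues $\frac12,0,-\frac12$, and $A_3$ has eigenvalues $\frac12,0,\frac12$. So the condition at infinity says that $\chi\circ\operatorname{Ad}\eta_3$ is bounded, and tends to $0$ on $e$ and $h$. Hence $\chi$ is constant and $\chi(e)=\chi(h)=0$.

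Fix $x\in\HH$ and put $r=\operatorname{Ad}\gamma(x)^{-1}f$. Then $\varepsilon_x(r)(\varphi)=\chi(f)$, so $\varepsilon_x(r)$ spans $D(\g)^*$. Since $f_{-1}^{\ell+1}\1=0$ in $V$ and $r$ is conjugate to $f$, we have $r^{\ell+1}=0$ in $R$. By \eqref{rel}, $\varepsilon_x(r)^{\ell+1}=0$. Theorem~\ref{ineq} now gives
\[
\ell+1\le d(U)\le c(g_1,g_2)\le\ell+1.\qedhere
\]
\end{proof}

\end{document}
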